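\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,boxedminipage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ddec}{\delta_{\mathrm{dec}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\Round}{\operatorname{Round}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{List Decoding Expander Codes by Conditioning on One Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanner codes and Alon--Edmonds--Luby (AEL) codes can be list decoded up to the Johnson bound in polynomial time. This is the main result of Srivastava's thesis [arXiv:2408.14652], obtained with Jeronimo and Tulsiani using the Sum-of-Squares hierarchy. We give a short proof from the expander mixing lemma and the Johnson bound.

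Our decoder solves one semidefinite lift of the usual decoding polytope. Either the solution rounds to the codeword we want, or one of its rows is far from that codeword. The decoder branches on this row, and the Johnson bound limits the depth of the branching. No covering lemma, correlation rounding or regularity lemma is needed. At distance $\eps$ from the Johnson bound, the exponent of the running time improves from $q^{O(d)}/\eps^4$ to $O(1/\eps^2)$, where $q$ and $d$ are the alphabet size and length of the inner code.
\end{abstract}

\section{Introduction}

Two standard ways to turn a short code into a long one use an expander graph: the Tanner construction \cite{Tan81,SS96,Zem01} and the distance amplification of Alon, Edmonds and Luby \cite{AEL95}. For both, the distance follows in a few lines from the expander mixing lemma. The Johnson bound then shows that lists are small somewhat beyond half that distance, but it does not say how to find them.

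Polynomial time algorithms were first given by Jeronimo, Srivastava and Tulsiani \cite{JST23}, and they form the central result of Srivastava's thesis \cite[Section 3.6]{Sri24}. Their proof constructs a high-degree pseudodistribution that covers the list, conditions it until its correlations are small, proves a distance bound for the conditioned solution, and rounds. We reprove this result with a much shorter argument. The thesis also has chapters on quantum codes, Ta-Shma's codes and list sizes, which we do not treat.

\subsection{Our Results}

Let $G=(L,R,E)$ be a $d$-regular bipartite graph with $|L|=|R|=n$, whose normalized biadjacency matrix has second singular value at most $\lambda$. Fix an order on the edges at each vertex. For $h\in[q]^E$, let $h_v\in[q]^d$ be the restriction of $h$ to the edges at $v$. Let $\C_0\subseteq[q]^d$ be a code of relative distance at least $\delta_0$. For an alphabet of size $Q$, the Johnson radius is
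\[
\J_Q(\delta)~=~\theta\Bigl(1-\sqrt{1-\delta/\theta}\Bigr),\qquad \theta=1-1/Q .
\]
Whenever we write $\J_Q(\delta)$, it is understood that $0<\delta\le\theta$.

\paragraph{Tanner codes.}
The Tanner code consists of all $h\in[q]^E$ such that $h_v\in\C_0$ for every $v\in L\cup R$. Its designed distance is $\delta_0(\delta_0-\lambda)$.

\begin{theorem}[List decoding Tanner codes]\label{thm:tanner}
Let $\delta=\delta_0(\delta_0-\lambda)$ and $\eps>0$. Given $g\in[q]^E$, a deterministic algorithm lists all Tanner codewords within distance $\J_q(\delta)-\eps$ of $g$, in time $(nq^d)^{O(1/\eps^2)}$.
\end{theorem}

\paragraph{Distance amplified codes.}
Let $\C_1\subseteq\C_0^L$ be an outer code, whose alphabet we identify with $\C_0$. An AEL codeword is an $h\in[q]^E$ with $(h_\ell)_{\ell\in L}\in\C_1$. It is read as the word $(h_r)_{r\in R}$ over the alphabet $[q]^d$. We are given a unique decoder for $\C_1$ that corrects a fraction $\ddec\le 1/2$ of errors. On any input it returns a codeword or fails, within time $T\ge1$.

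\begin{theorem}[List decoding AEL codes]\label{thm:ael}
Suppose $\lambda\le\kappa\,\ddec$. Let $\delta=\delta_0-\kappa$ and $\eps>0$. Given $g\in([q]^d)^R$, a deterministic algorithm lists all AEL codewords within distance $\J_{q^d}(\delta)-\eps$ of $g$, in time $(nq^d)^{O(1/\eps^2)}\cdot T$.
\end{theorem}

The implied constants are absolute. The radii are those of \cite{Sri24}, where the exponent is $q^{O(d)}/\eps^4$. As in the deterministic algorithm of the thesis, the outer decoder is called polynomially many times. The Tanner result in the thesis also assumes that $\lambda\le\delta_0/3$ and calls \Zemor@ decoder; we need neither.

\subsection{Techniques}

Consider a relaxed solution that assigns a distribution over local codewords to each vertex, and fix a codeword $h$. Suppose we condition on a left vertex $\ell$ taking a value other than $h_\ell$. At least $\delta_0d$ neighbors of $\ell$ are then wrong as well. By expansion, what is true of the neighbors is on average true of all of $R$. So unless errors are very unlikely, conditioning on some single error produces a solution at distance about $\delta$ from $h$. This argument uses only pairwise probabilities, which fit in one positive semidefinite matrix.

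A solution that is close to $g$ and far from $h$ is useful. We may require all later solutions to be far from it, and $h$ still satisfies this requirement. Repeating the step produces fractional words that are all close to $g$ and pairwise far apart. The Johnson bound allows only $O(1/\eps^2)$ of them, so we soon reach a solution that rounds to $h$. We do not know which conditioning is the right one, so we try them all.

\subsection{Related work}

Applying the mixing lemma to the Gram vectors of a relaxed solution comes from \cite{JST23}, following the Sum-of-Squares distance proofs of Richelson and Roy \cite{RR23}. Those proofs apply to solutions with small correlations. They therefore need correlation rounding \cite{BRS11}, together with the covering technique of \cite{AJQST20}. Our Lemma~\ref{lem:distance} holds for every solution, which is what removes both steps.

The closest relative of our search procedure is due to Jeronimo, Mittal, Srivastava and Tulsiani \cite{JMST25}. They decode AEL codes by finding a maximal tuple of mutually distant Sum-of-Squares pseudocodewords near $g$, and a list size argument bounds the length of the tuple. We use the same principle, but our words are produced one at a time as rows of a matrix. The polytope we start from is that of linear programming decoding \cite{FWK05}, and its lift is that of Lov\'asz and Schrijver \cite{LS91}.

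Srivastava and Tulsiani \cite{ST25} and Jeronimo and Singh \cite{JS25} use algorithmic weak regularity to decode in near-linear time and beyond the Johnson bound; see \cite{GJS26} for quantum codes. These results are stronger when they apply. However, they need $\lambda$ to be small in terms of $\eps$ and the list size of $\C_0$, so they do not imply Theorems~\ref{thm:tanner} and~\ref{thm:ael}.

\section{Preliminaries}

We prove both theorems together. The block length $N$ and alphabet size $Q$ are $(nd,q)$ for Tanner codes and $(n,q^d)$ for AEL codes. Set
\[
\rho=\J_Q(\delta)-\eps,\qquad \gamma=\frac{\eps^2}{4},\qquad \eta=\frac{\gamma^2}{27\,n^2q^d}.
\]
We may assume $\rho\ge0$. After decreasing $\delta$ and $\eps$ slightly, we may take both to be rationals with $O(\log(1/\eps))$ bits. We also round $\rho$ down to a multiple of $1/N$, which does not change the list.

\paragraph{Fractional words.}
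A \emph{fractional word} $f$ has a probability vector $f(k)\in\mathbb{R}^Q$ in each position $k\in[N]$. Ordinary words are the case of point masses. Relative Hamming distance extends by the formula
\[
\Delta(f,f')~=~1-\E_{k\in[N]}\ip{f(k)}{f'(k)} .
\]
We use the same formula for arbitrary real arrays. If $f'$ is a fractional word and each entry of $f$ is changed by at most $\gamma$, then $\Delta(f,f')$ changes by at most $\gamma$.

\paragraph{The decoding polytope.}
Each vertex $v$ has its own set $\Lambda_v$ of \emph{labels}. This set is a copy of $\C_0$, except at the right vertices of an AEL code, where it is a copy of $[q]^d$. Let $\Lambda$ be the disjoint union of these sets, so $|\Lambda|\le 2nq^d$.

Let $P$ be the polytope of all $p\in\mathbb{R}^\Lambda$ such that $p$ is a probability distribution on each $\Lambda_v$, and the two endpoints of each edge induce the same distribution on the symbol of that edge. A codeword $h$ corresponds to the point $\mathbf 1_h\in P$ that selects $h_v$ at every $v$.

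Every $p\in P$ defines a fractional word $\bar p$. It consists of the distributions on the edges in the Tanner case, and of those at the right vertices in the AEL case. The map $p\mapsto\bar p$ is linear.

To compute $\Round(p)$, pick a most likely label at every left vertex. In the Tanner case, return the resulting word if it is a codeword. In the AEL case, run the outer decoder on it.

\begin{definition}[Lift]
For a polytope $K\subseteq P$, let $\Lift(K)$ be the set of symmetric matrices $M\in\mathbb{R}^{\Lambda\times\Lambda}$ whose diagonal $p$ lies in $K$, and whose row $M_a$ equals $p(a)\cdot p^a$ with $p^a\in K$, for every label $a$. The points $p^a$ with $p(a)>0$ are the \emph{conditionals} of $M$.
\end{definition}

Since $M_{aa}=p(a)$, each conditional satisfies $p^a(a)=1$. The set $\Lift(K)$ is a polytope: impose each inequality $\ip{c}{p}\le b$ of $K$ on the diagonal, and impose $\ip{c}{M_a}\le b\,M_{aa}$ on every row. If $\mathbf 1_h\in K$, then $\Lift(K)$ contains the positive semidefinite matrix $\mathbf 1_h\mathbf 1_h^{\mathsf T}$.

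\paragraph{Two standard facts.}
The first follows by applying the usual expander mixing lemma in each coordinate and then using Cauchy--Schwarz.

\begin{fact}[Expander mixing]\label{fact:eml}
For any Euclidean vectors $(z_v)_{v\in L\cup R}$,
\[
\E_{(\ell,r)\in E}\ip{z_\ell}{z_r}~\le~\E_{\ell\in L,\,r\in R}\ip{z_\ell}{z_r}
+\lambda\Bigl(\E_{\ell}\|z_\ell\|^2\cdot\E_{r}\|z_r\|^2\Bigr)^{1/2}.
\]
\end{fact}

The second is the ellipsoid method \cite[Theorem 4.3.13]{GLS88}, applied to the concave function $\lambda_{\min}$ inside the affine hull of a polytope.

\begin{fact}\label{fact:sdp}
There is a deterministic polynomial time algorithm that takes a rational $\eta>0$ and a polytope of symmetric matrices, given by rational linear inequalities. It either reports that the polytope is empty, or returns a rational point $M$ of the polytope whose least eigenvalue is within $\eta$ of the maximum possible.
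\end{fact}

\section{The Johnson Bound for Fractional Words}

The geometric proof of the Johnson bound (see \cite{Gur04}) applies to fractional words without change.

\begin{lemma}\label{lem:johnson}
Let $f_1,\dots,f_t$ be fractional words with $\Delta(f_i,g)\le\rho$ for all $i$ and $\Delta(f_i,f_j)\ge\delta-3\gamma$ for all $i\ne j$. Then $t\le4/\eps^2$.
\end{lemma}

\begin{proof}
Let $\chi(f)\in\mathbb{R}^{NQ}$ be obtained by subtracting $1/Q$ from every entry of $f$ and dividing by $\sqrt{\theta N}$. For fractional words $f,f'$ we have $\ip{\chi(f)}{\chi(f')}=1-\Delta(f,f')/\theta$, and in particular $\|\chi(f)\|\le1$. Put $\beta=1-\delta/\theta$ and $\alpha=\sqrt\beta+\eps/\theta$. Then $\ip{\chi(f_i)}{\chi(g)}\ge\alpha$ for all $i$, so
\[
t^2\alpha^2~\le~\Bigl\|\sum_i\chi(f_i)\Bigr\|^2~\le~t+t^2\bigl(\beta+3\gamma/\theta\bigr).
\]
The lemma follows since $\alpha^2-\beta-3\gamma/\theta\ge(\eps^2-3\gamma)/\theta\ge\eps^2/4$.
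\end{proof}

\section{Proofs of Distance}

Throughout this section, fix a codeword $h$ and a matrix $M\in\Lift(P)$ with diagonal $p$ and $M+\eta I\succeq0$. Let $B_v=\Lambda_v\setminus\{h_v\}$ be the set of wrong labels at $v$, and define
\[
x=\E_{\ell\in L}p(B_\ell),\qquad y=\E_{r\in R}p(B_r),\qquad
\sigma=\max_{a\,:\,p(a)>0}\ \E_{r\in R}p^a(B_r).
\]

\begin{lemma}[Errors spread]\label{lem:spread}
$(\delta_0-\sigma)\,x~\le~\lambda\sqrt{xy}+\dfrac{\gamma}{3n}$.
\end{lemma}

\begin{proof}
Write $M+\eta I$ as the Gram matrix of vectors $(z_a)_{a\in\Lambda}$, and let $z_v=\sum_{a\in B_v}z_a$. For $\ell\in L$, $r\in R$ and any vertex $v$,
\[
\ip{z_\ell}{z_r}=\sum_{a\in B_\ell}p(a)\,p^a(B_r),
\qquad\qquad
\|z_v\|^2=p(B_v)+\eta|B_v| ,
\]
where the second identity uses $p^a(a)=1$. Averaging the first over all pairs gives $\E_{\ell,r}\ip{z_\ell}{z_r}\le\sigma x$.

Now let $a\in B_\ell$ have $p(a)>0$. This label differs from $h_\ell$ on at least $\delta_0d$ edges. On each such edge $(\ell,r)$, the point $p^a\in P$ puts a wrong symbol with probability one, and so $p^a(B_r)=1$. Hence $\E_{(\ell,r)\in E}\ip{z_\ell}{z_r}\ge\delta_0x$. Fact~\ref{fact:eml} now gives
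\[
(\delta_0-\sigma)\,x~\le~\lambda\sqrt{(x+\eta q^d)(y+\eta q^d)}~\le~\lambda\sqrt{xy}+\sqrt{3\eta q^d},
\]
and the last term equals $\gamma/(3n)$.
\end{proof}

\begin{lemma}[Distance]\label{lem:distance}
Either $\Round(p)=h$, or some conditional of $M$ satisfies $\Delta(\bar{p^a},h)\ge\delta-\gamma$.
\end{lemma}

\begin{proof}
Assume that $\Delta(\bar{p^a},h)<\delta-\gamma$ for every conditional.

\emph{Tanner code.} The two sides play the same role, so assume $x\ge y$. A wrong label is wrong on a $\delta_0$ fraction of its edges, which gives $\Delta(\bar{p^a},h)\ge\delta_0\E_r p^a(B_r)$. Thus $\sigma<(\delta-\gamma)/\delta_0\le\delta_0-\lambda-\gamma$. Lemma~\ref{lem:spread} yields
\[
(\lambda+\gamma)\,x~\le~\lambda x+\frac{\gamma}{3n},
\]
so $y\le x\le1/(3n)$. Therefore $p(B_v)\le1/3$ at every vertex, and $\Round(p)=h$.

\emph{AEL code.} Here $\Delta(\bar{p^a},h)=\E_r p^a(B_r)$, so $\sigma<\delta_0-\kappa-\gamma$. Lemma~\ref{lem:spread} and $y\le1$ yield
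\[
(\kappa+\gamma)\,x~\le~\kappa\,\ddec\sqrt x+\frac{\gamma}{3n}.
\]
The label picked at $\ell$ can be wrong only if $p(B_\ell)\ge1/2$. If $x>\ddec^2$, then $\ddec\sqrt x<x$, so $x\le1/(3n)$ and no picked label is wrong. If $x\le\ddec^2$, then the fraction of wrong labels is at most $2x\le\ddec$. In both cases the outer decoder returns $h$.
\end{proof}

\section{List Decoding up to the Johnson Bound}\label{sec:algo}

The decoder keeps a set $F$ of arrays that it must stay far from. It is started with $F=\emptyset$.

\medskip
\noindent\begin{boxedminipage}{\textwidth}
\begin{algo}[$\textsc{Decode}(F)$]\leavevmode
\begin{enumerate}
\item Let $K=\{p\in P:\ \Delta(\bar p,g)\le\rho,\ \text{ and }\ \Delta(\bar p,f)\ge\delta-2\gamma\ \text{ for all } f\in F\}$.
\item Apply Fact~\ref{fact:sdp} to $\Lift(K)$. If it is empty, return. Otherwise let $M$ be the matrix found and let $p$ be its diagonal.
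\item If $\Round(p)$ is a codeword within distance $\rho$ of $g$, output it.
\item For each conditional $p^a$ of $M$, round the entries of $\bar{p^a}$ down to multiples of $\gamma$ to get an array $f$, and call $\textsc{Decode}(F\cup\{f\})$.
\end{enumerate}
\end{algo}
\end{boxedminipage}
\medskip

The rounding in Step 4 serves only to keep the numbers short.

\begin{proof}[Proof of Theorems~\ref{thm:tanner} and~\ref{thm:ael}]
Consider a chain of $t$ nested recursive calls, and let $f_1,\dots,f_t$ be the fractional words $\bar{p^a}$ chosen along it, before rounding. Every conditional lies in the current polytope $K$. So each $f_j$ is within distance $\rho$ of $g$, and is at distance at least $\delta-2\gamma$ from the rounding of each earlier $f_i$. Hence $\Delta(f_i,f_j)\ge\delta-3\gamma$, and Lemma~\ref{lem:johnson} gives $t\le4/\eps^2$.

A call has at most $2nq^d$ children. Apart from one run of the outer decoder, it takes time polynomial in $nq^d$ and $1/\eps$. This proves the running time bounds.

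Step 3 outputs only members of the list. Conversely, let $h$ be a codeword with $\Delta(h,g)\le\rho$, and say that a call is \emph{good} if $\mathbf 1_h\in K$. The first call is good. In a good call, $\Lift(K)$ contains a positive semidefinite matrix, so the matrix found satisfies $M+\eta I\succeq0$. By Lemma~\ref{lem:distance}, either this call outputs $h$, or some conditional has $\Delta(\bar{p^a},h)\ge\delta-\gamma$. In the second case the rounded array has $\Delta(f,h)\ge\delta-2\gamma$, so the corresponding child is good. The recursion is finite, and therefore some call outputs $h$.
\end{proof}

\section{List Decoding Concatenated Codes}

The thesis extends its theorem to concatenated codes and to codes on square Cayley complexes. Both extensions follow from the argument above.

\begin{corollary}\label{cor:concat}
In either theorem, re-encode every symbol using a fixed code of relative distance $\delta_2$ over an alphabet of size $q_2$. For fixed $\eps>0$, the resulting code can be list decoded up to radius $\J_{q_2}(\delta\delta_2)-\eps$ in polynomial time, with polynomially many calls to the outer decoder in the AEL case.
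\end{corollary}

\begin{proof}
Redefine $\bar p$ to be the fractional word obtained by passing each of its distributions through the encoding. This is still linear in $p$, and its distance from a codeword is at least $\delta_2$ times the old distance. So Lemma~\ref{lem:distance} holds with $\delta\delta_2$ in place of $\delta$. Lemma~\ref{lem:johnson} and Section~\ref{sec:algo} then apply with the new distance, alphabet and block length.
\end{proof}

Now take a code on a square Cayley complex \cite{DELLM22} with generator sets $A,B$ and local code $\C_A\otimes\C_B$, and assume $\delta_A\ge\delta_B$. The squares containing a given $A$-edge carry a word of $\C_B$, which we treat as a single symbol. In these symbols, $\C_A\otimes\C_B$ has distance at least $\delta_A$. The code is therefore contained in a Tanner code on the bipartite Cayley graph of $A$, concatenated with $\C_B$. Applying Corollary~\ref{cor:concat} and discarding non-codewords decodes it up to radius $\J_q\bigl(\delta_A\delta_B(\delta_A-\lambda)\bigr)-\eps$, which is the radius in \cite[Section 3.8]{Sri24}.

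\end{document}
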